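\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Positive entropy for magnetic flows]{A direct proof of Miranda's
theorems on the entropy of magnetic flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Miranda on the magnetic flow of a closed
surface in a fixed energy level. If there is a non-hyperbolic closed orbit, a
$C^\infty$-small exact perturbation of the magnetic form produces positive
topological entropy. If there are infinitely many closed orbits, a $C^1$-small
one does. The first proof uses four explicit one-parameter perturbations in place
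of the Kupka-Smale theorem, the perturbation theorem for jets and Le Calvez's
theorem. The second uses a spectral gap for the Jacobi operator in place of
Franks' lemma and dominated splittings.
\end{abstract}

\maketitle

\section{Introduction and statements}

Consider a closed oriented surface $M$ with a smooth riemannian metric $g$. Write
$\Omega_0$ for the area form and $i$ for the rotation by $\pi/2$ in the tangent
planes. A smooth 2-form $\Omega=f\,\Omega_0$ determines the equation
\begin{equation}\label{eq-mag}
\frac{D}{dt}\dot\gamma=f(\gamma)\,i\dot\gamma ,
\end{equation}
whose solutions are the {\it magnetic geodesics}. The curves
$(\gamma,\dot\gamma)$ are the orbits of the {\it magnetic flow} $\phi^\Omega_t$
on $TM$. This flow preserves each energy level $T^cM=\{\frac12 g(v,v)=c\}$, and
$h_{top}(\Omega,c)$ denotes the topological entropy of its restriction to $T^cM$.

Our purpose is to give simpler proofs of the two main results of Miranda
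\cite{Mir07}.

\begin{thm}\label{T-e}
Let $c>0$. If $\phi_t^\Omega$ has a non-hyperbolic closed orbit in $T^cM$, then
every $C^\infty$-neighborhood of zero (hence every $C^r$-neighborhood) contains
an exact 2-form $d\eta$ with $h_{top}(\Omega+d\eta,c)>0$.
\end{thm}

\begin{thm}\label{T-h}
Let $c>0$. If $\phi_t^\Omega$ has infinitely many closed orbits in $T^cM$, then
every $C^1$-neighborhood of zero contains an exact 2-form $d\eta$ with
$h_{top}(\Omega+d\eta,c)>0$.
\end{thm}

The proofs in \cite{Mir07} follow the work of Contreras and Paternain \cite{CP}
on geodesic flows. Theorem \ref{T-e} is deduced from a Kupka-Smale theorem and a
perturbation theorem for jets of Poincar\'e maps, which are the subject of a
separate paper \cite{Mir06}, together with the Birkhoff normal form and a theorem
of Le Calvez \cite{LC}. Theorem \ref{T-h} requires in addition a magnetic Franks'
lemma, Ma\~n\'e's theorem on stably hyperbolic sequences of matrices
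\cite{Man82}, and the passage from domination to hyperbolicity. Franks' lemma has
since received new proofs: see Visscher \cite{Vis}, Lazrag \cite{Laz} and Lazrag,
Rifford and Ruggiero \cite{LRR} for geodesic flows, and Arbieto and Castro
\cite{AC} for magnetic flows. As far as we know the overall scheme has not
changed. It is also the one used for Tonelli lagrangians by Contreras, Miranda and
Perona \cite{CMP}.

We use none of these results. A magnetic perturbation near a simple arc acts as a
potential (section \ref{s-prel}), and it suffices to use potentials whose effect
has a definite sign. In section \ref{s-e}, four of them produce in turn a rational
rotation, a twist, a hyperbolic orbit with a homoclinic orbit, and transversality.
This proves theorem \ref{T-e}. For theorem \ref{T-h} we add, up to a small error,
a constant to the magnetic curvature along a whole closed orbit. This translates
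the spectrum of the Jacobi operator. If no non-hyperbolic orbit can be created,
the spectrum must therefore avoid a fixed interval around zero (section
\ref{s-gap}). One cut-off turns this gap into uniform hyperbolicity (section
\ref{s-h}).

Several ingredients are classical. Homoclinic points near generic elliptic points
go back to Zehnder \cite{Ze}, and the rescaling we use to Birkhoff and Lewis
\cite{BL}. Making a minimizing orbit unique and hyperbolic by a non-negative
potential is an idea of Ma\~n\'e \cite{Man96} and of Contreras and Iturriaga
\cite{CI}. The homoclinic orbit is found as in Aubry-Mather theory \cite{Ba}, and
it is made transversal as in Donnay \cite{Do}. The thin perturbations of section
\ref{s-gap} are those of \cite{CP,Mir07}, and adding a constant to the curvature
is analogous to composing an $SL(2,\R)$-cocycle with a small rotation
(cf.\ \cite{Yo}). That a spectral gap implies hyperbolicity is Johnson's theorem
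\cite{Jo} (see \cite{AMB} for twist maps); we prove the case we need by an
argument in the style of Datko \cite{Da}. The step that we have not found in the
literature is proposition \ref{P-gap}, which obtains the gap directly from the
persistent hyperbolicity of closed orbits.

\section{Preliminaries: perturbations along a simple arc}\label{s-prel}

Dividing $f$ by $\sqrt{2c}$ and rescaling time, we may work in the unit tangent
bundle $SM$. We may also assume that $M$ is connected. We write $\phi_t=\phi_t^f$
for the flow on $SM$ and $X$ for its generator. A function $h\in C^\infty(M)$ is
called {\it exact} if $h\Omega_0$ is exact, that is, if $h$ has zero mean. We put
$\|h\|_{C^1}=\max\{\sup|h|,\sup|dh|\}$.

From hyperbolic dynamics we need only the following textbook facts about smooth
flows on closed manifolds \cite[chapters 6 and 17]{KH}.
\begin{itemize}
\item[(H1)] A hyperbolic closed orbit persists, and varies continuously, under
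$C^1$-small perturbations of the vector field.
\item[(H2)] If a hyperbolic closed orbit has a transversal homoclinic orbit, the
topological entropy is positive (Birkhoff-Smale).
\item[(H3)] If two distinct closed orbits in a compact hyperbolic set pass
sufficiently close to each other, the unstable manifold of each has a transversal
intersection with the stable manifold of the other (stable manifold theorem).
Both then have transversal homoclinic orbits (inclination lemma).
\end{itemize}

Let us recall the Jacobi equation. Let $e_0,e_1,e_2$ be the geodesic, horizontal
and vertical vector fields on $SM$. They satisfy $[e_2,e_0]=e_1$,
$[e_2,e_1]=-e_0$ and $[e_0,e_1]=Ke_2$, where $K$ is the gaussian curvature. Since
$X=e_0+fe_2$, we have $[X,e_2]=-e_1$ and $[X,e_1]=-fX+k_fe_2$, where
$$k_f(v)=K+f^2-df(iv)$$
is the {\it magnetic curvature}. Hence the orbits of the linearized flow along
$\gamma$ are the fields $uX+ye_1+\dot ye_2$ with
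\begin{equation}\label{eq-jac}
\ddot y+k\,y=0,\qquad \dot u=f(\gamma)\,y,\qquad
\text{where } k(t)=k_f(\dot\gamma(t)).
\end{equation}
A closed orbit is hyperbolic exactly when the monodromy of $\ddot y+ky=0$ has no
eigenvalue of modulus one.

For a closed magnetic geodesic $\gamma:\R/T\Z\to M$ of minimal period $T$, let
$$Z(\gamma)=\{t\ ;\ \gamma(t)=\gamma(t')\text{ for some }t'\ne t\}.$$
A {\it simple arc} is a compact interval in $\R/T\Z$ disjoint from $Z(\gamma)$.

\begin{lem}\label{L-arc}
The set $Z(\gamma)$ is closed, and $f\circ\gamma$ vanishes at its accumulation
points. Simple arcs exist.
\end{lem}

\begin{proof}
The set is closed because the immersion $\gamma$ is injective on all intervals of
some fixed length. If $t$ is an accumulation point, there is $t'\neq t$ such that
the branches of $\gamma$ at $t$ and $t'$ meet in a sequence of distinct points
converging to $\gamma(t)=\gamma(t')$. So they have the same tangent line and the
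same curvature vector there. As $T$ is minimal, $\dot\gamma(t')=-\dot\gamma(t)$.
By \eqref{eq-mag} the curvature vectors are then opposite, so $f(\gamma(t))=0$.

If $Z(\gamma)$ were the whole circle, $\gamma$ would therefore be a geodesic with
$\gamma(t+s)=\gamma(t'-s)$ for all $s$. Its velocity would vanish at $(t+t')/2$,
which is absurd.
\end{proof}

Let $[0,\tau]$ be a simple arc. For small $\epsilon$, the Fermi coordinates
$(t,x)\mapsto\exp_{\gamma(t)}(x\,i\dot\gamma(t))$ embed the {\it strip}
$[0,\tau]\times[-\epsilon,\epsilon]$ in $M$, and $\gamma$ meets the strip only
along this arc. In these coordinates $g=G^2dt^2+dx^2$ and
$\Omega_0=G\,dt\wedge dx$, with $G(t,0)=1$. A {\it potential} is a smooth function
$V$ supported in the interior of the strip. It defines the exact function
\begin{equation}\label{eq-hV}
h_V=-V_x/G,\qquad h_V\,\Omega_0=d(V\,dt).
\end{equation}

Write $\Omega=d(A\,dt)$ on the strip. The magnetic geodesics that cross it as
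graphs $x(t)$, with $t$ increasing, are the extremals of
$\int(\sqrt{G^2+\dot x^2}-A)\,dt$. They are thus given by the hamiltonian
$$H(t,x,p)=-G\sqrt{1-p^2}+A,$$
where $p=g(v,\partial_x)$ and $v$ is the unit tangent vector. {\it Replacing $f$
by $f+sh_V$ replaces $H$ by $H+sV$.} Since $H_{pp}>0$, the pair $(x,\dot x)$
determines $p$. Consequently:
\begin{equation}\label{eq-uniq}
\text{the graphs of two distinct solutions do not agree on any interval.}
\end{equation}
The same holds for the linearized equation.

Let $P$ be the Poincar\'e map of $\gamma$ on the section $t=0$, with coordinates
$z=(x,p)$. It preserves $\omega=dx\wedge dp$. We restrict $P$ to a disc $D$ around
$0$ so small that the orbits starting in $\overline D$ cross the strip within
$|x|<\epsilon/2$, and do not meet it again before they return to the section. All
formulas for $V$ in section \ref{s-e} are understood to be multiplied by a
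non-negative cut-off function of $x$ equal to $1$ on $|x|\le\epsilon/2$.

Fix a potential $V$. For small $s$, let $P_s$ be the Poincar\'e map of $f+sh_V$,
and let $x_s(t,z)$ be the $x$-component of the solution of $H+sV$ starting at $z$.
We write $x(t,z)=x_0(t,z)$, and $Y_U=(U_p,-U_x)$ for the hamiltonian field of a
function $U$.

\begin{lem}\label{L-var}
Wherever $P_s^N$ is defined,
\begin{equation}\label{eq-var}
\partial_sP_s^N=dP_s^N\cdot Y_{U_s},\qquad\text{where }\
U_s(z)=\sum_{j=0}^{N-1}\int_0^\tau V\big(t,x_s(t,P_s^jz)\big)\,dt .
\end{equation}
If $V\ge0$, $U_s(z)=0$, and $V_{xx}(t,x_s(t,z))>0$ for some $t$, then the hessian
of $U_s$ at $z$ is positive definite.
\end{lem}

\begin{proof}
Let $\Phi^t_s$ be the flow of $H+sV$ from time $0$ to time $t$. Variation of
constants gives
$\partial_s\Phi_s^\tau=d\Phi_s^\tau\int_0^\tau(\Phi_s^t)^*Y_{V(t,\cdot)}\,dt$.
Since $\Phi_s^t$ is symplectic, the integrand is the hamiltonian field of
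$V(t,x_s(t,\cdot))$. The passage outside the strip does not depend on $s$. This
gives \eqref{eq-var} for $N=1$, and the chain rule gives it for all $N$.

In the second assertion all terms of the sum have a minimum at $z$. The first has
hessian $\xi\mapsto\int V_{xx}\,y_\xi^2\,dt$, where $y_\xi(t)=d_zx_s(t,\cdot)\xi$.
If $\xi\neq0$, then $y_\xi$ vanishes on no interval, so this integral is positive.
\end{proof}

\section{Magnetic flows near a non-hyperbolic closed orbit}\label{s-e}

Let $\gamma$ be a non-hyperbolic closed magnetic geodesic. Fix a strip around a
simple arc $[0,\tau]$, and a smooth function $\chi\geq0$, $\chi\not\equiv0$,
supported in $(0,\tau)$. In this section a {\it perturbation} means replacing $f$
by $f+sh_V$, where $V$ is chosen first and $s$ can then be taken arbitrarily
small. It is therefore exact and arbitrarily $C^\infty$-small. After each
perturbation we keep the notation $H$, $P$, $x(t,z)$.

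\begin{lem}\label{L-twist}
After two perturbations, there are a linear complex coordinate $z$, an integer
$q\geq5$ and a real number $\beta\ne0$ such that
\begin{equation}\label{eq-nf}
P^q(z)=z+i\beta|z|^2z+O(|z|^4).
\end{equation}
\end{lem}

\begin{proof}
First take $V=\chi(t)x^2$ and put $L_s=d_0P_s$. By lemma \ref{L-var},
$$L_s=L_0(I+sJQ)+O(s^2),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
with $Q$ positive definite. Choose a symplectic basis in which $Q$ is a multiple
of $I$. Then $\tr L_s$ has non-zero derivative at $s=0$ unless $L_0$ is symmetric.
In that case $L_0=\pm I$, as it is not hyperbolic, and
$$2\mp\tr L_s=\det(L_s-L_0)=s^2\det Q+O(s^3).$$
In both cases the values of $\tr L_s$, for $s$ in any neighborhood of $0$, cover
an open subinterval of $(-2,2)$. So we can arrange that $d_0P(z)=\lambda z$ in a
linear complex coordinate, where $\lambda$ is a root of unity of order $q\ge5$.

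Now $P^q$ is tangent to the identity and commutes with $P$. Hence the first
non-zero homogeneous term $R$ of $P^q-\mathrm{id}$ satisfies
$R(\lambda z)=\lambda R(z)$. Since $q\geq5$, the only monomial $z^a\bar z^b$ of
degree $2$ or $3$ with this property is $z^2\bar z$. Thus
$P^q(z)=z+\alpha|z|^2z+O(|z|^4)$. Its jacobian is
$1+4\,\mathrm{Re}\,\alpha\,|z|^2+O(|z|^3)$, so $\alpha=i\beta$ with $\beta$ real,
possibly zero.

Next take $V=\chi(t)x^4$. This does not change $d_0P$, so $P_s^q$ has the form
\eqref{eq-nf} with a coefficient $\beta(s)$. For $N=q$, the Taylor series of $U_0$
begins with a positive quartic form. Comparing cubic terms in \eqref{eq-var} gives
$\beta'(0)\neq0$. Hence $\beta(s)\ne0$ for all small $s\neq0$.
\end{proof}

A high iterate of $P$ is now a twist map of a small annulus. Indeed, consider the
flow $\psi_t(z)=e^{i\beta t|z|^2}z$. On any fixed disc, \eqref{eq-nf} gives
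$$\sqrt n\,P^q(z/\sqrt n)=\psi_{1/n}(z)+O(n^{-3/2})\quad\text{in } C^1,$$
while $\psi_{1/n}=\mathrm{id}+O(1/n)$ in $C^2$. The $C^1$-distance $d_j$ between
the $j$-th iterates of these two maps therefore satisfies
$d_{j+1}\le(1+C/n)d_j+Cn^{-3/2}$ for $j<n$, so $d_n=O(n^{-1/2})$. In the
coordinates
$$\theta=\frac{\mathrm{sign}(\beta)\arg z}{2\pi}\in\R/\Z,\qquad
\rho=\frac{n|\beta||z|^2}{2\pi}-3,$$
the map $F=P^{qn}$ is thus defined on the disc $\rho\le2$, and on the annulus
$|\rho|\le2$ it is $C^1$-close to $(\theta,\rho)\mapsto(\theta+\rho,\rho)$. We fix
a large $n$ and put $N=qn$. We also write $F(\theta,\rho)=(\theta',\rho')$ for the
lift to $\theta\in\R$ that is close to this shear.

The form $(\rho+3)d\theta$ is smooth in the plane, and its differential is a
constant multiple of $\omega$. Since $F$ preserves area on a disc,
$\rho'd\theta'-\rho\,d\theta$ is exact on the annulus. Also
$\partial\theta'/\partial\rho>0$. So $F$ has a generating function
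$S(\theta,\theta')=S(\theta+1,\theta'+1)$, defined for $|\theta'-\theta|\le3/2$,
whose partial derivatives satisfy
$$\rho=-S_1,\qquad\rho'=S_2,\qquad S_{12}<0.$$
Put $W(\theta)=S(\theta,\theta)$ and $\zeta(\theta)=(\theta,-S_1(\theta,\theta))$.
If $W'(\theta)=0$, then $\zeta(\theta)$ is a fixed point of $F$, at which
\begin{equation}\label{eq-tr}
\tr dF=-(S_{11}+S_{22})/S_{12}=2-W''/S_{12}.
\end{equation}
This description of $F=P^N$ remains valid after further perturbations.

\begin{lem}\label{L-min}
After a third perturbation, $P$ has a hyperbolic periodic orbit $\mathcal O$ that
contains $\zeta(\theta)$ for every global minimum point $\theta$ of $W$.
\end{lem}

\begin{proof}
Let $\theta_*$ be a global minimum point of $W$, let $\mathcal O$ be the $P$-orbit
of $\zeta(\theta_*)$, and take
$$V(t,x)=\chi(t)\prod_{z\in\mathcal O}\big(x-x(t,z)\big)^2 .$$
Then $\mathcal O$ is an orbit of every $P_s$, and $U_s\ge0$ vanishes on
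$\mathcal O$. By \eqref{eq-uniq}, $U_0$ vanishes nowhere else. By \eqref{eq-uniq}
and lemma \ref{L-var}, the hessian of $U_s$ is positive definite on $\mathcal O$.

Let $S^s,W_s,\zeta_s$ be the objects associated with $F_s=P_s^N$, and write
$d\rho\wedge d\theta=\kappa\,\omega$, with $\kappa$ a non-zero constant. By
\eqref{eq-var} and Cartan's formula,
$$\partial_sF_s^*(\rho\,d\theta)=d(\kappa U_s+\rho'\partial_s\theta').$$
The left side also equals $d(\partial_sS^s+\rho'\partial_s\theta')$, where
$\partial_sS^s$ is taken at fixed $(\theta,\theta')$. With a suitable choice of
additive constants we get $\partial_sS^s=\kappa U_s$, and so
$$W_s(\theta)=W(\theta)+\kappa\int_0^sU_\sigma(\zeta_\sigma(\theta))\,d\sigma .$$
Take $s$ small with $\kappa s>0$. The last term is non-negative, and at $\theta_*$
it vanishes and has positive second derivative. Hence $\theta_*$ is a global
minimum point of $W_s$ with $W_s''(\theta_*)>0$, and $\mathcal O$ is hyperbolic by
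\eqref{eq-tr}. At any other global minimum point $\theta$ of $W_s$ the last term
must vanish too. Then $\zeta(\theta)\in\mathcal O$. This point is fixed by all
$F_\sigma$, so it equals $\zeta_s(\theta)$.
\end{proof}

\begin{lem}\label{L-hom}
The orbit $\mathcal O$ has a homoclinic orbit under $P$.
\end{lem}

\begin{proof}
Normalize $\min W=0$. By lemma \ref{L-min}, $W$ has finitely many zeros modulo
$1$. Let $a<b\le a+1$ be consecutive zeros. For $\theta,\theta'\in[a,b]$ put
\begin{align*}
\widetilde S(\theta,\theta')
&=S(\theta,\theta')-\int_\theta^{\theta'}S_2(v,v)\,dv\\
&=W(\theta)-\int_\theta^{\theta'}\!\!\int_\theta^vS_{12}(u,v)\,du\,dv
\ \ge\ W(\theta)+c_0(\theta'-\theta)^2,
\end{align*}
where $c_0>0$. Take a minimizing sequence for
$\sum_{j\in\Z}\widetilde S(\theta_j,\theta_{j+1})$ among the configurations in
$[a,b]^\Z$ equal to $a$ near $-\infty$ and to $b$ near $+\infty$. Shift the
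indices so that $\theta_0\le\frac{a+b}2\le\theta_1$, and let $(\theta_j)$ be a
pointwise limit of a subsequence. Its sum is finite by Fatou's lemma. Thus
$W(\theta_j)\to0$ and $\theta_{j+1}-\theta_j\to0$ as $|j|\to\infty$, so $\theta_j$
tends to $a$ or to $b$ at each end. By the choice of the indices it is not
constant.

Changing one $\theta_j$ within $[a,b]$ cannot decrease the sum, because the same
change would take the minimizing sequence below the infimum. The derivative of
the sum with respect to $\theta_j$ is
$$\Delta_j=S_2(\theta_{j-1},\theta_j)+S_1(\theta_j,\theta_{j+1}).$$
So $\Delta_j=0$ if $a<\theta_j<b$. If $\theta_j=a$, minimality gives
$\Delta_j\ge0$, while $S_{12}<0$ gives $\Delta_j\le W'(a)=0$. The case
$\theta_j=b$ is symmetric. Hence all $\Delta_j$ vanish, which means that
$(\theta_j,-S_1(\theta_j,\theta_{j+1}))$ is an orbit of $F$. It is not constant,
and at each end it converges to one of the fixed points
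$\zeta(a),\zeta(b)\in\mathcal O$.
\end{proof}

\subsection{Proof of theorem \ref{T-e}}

Let $w_j=P^jw_0$, $j\in\Z$, be the homoclinic orbit. By (H2) it is enough to make
it transversal. Let $\xi$ span the unstable direction at $w_0$, and suppose that
$d_{w_0}P\,\xi$ spans the stable direction at $w_1$, since otherwise we are done.

The set $\mathcal K=\mathcal O\cup\{w_j\,;\,j\neq0\}$ is compact and countable,
and does not contain $w_0$. By \eqref{eq-uniq} and Baire's theorem, some point
$(t_0,x(t_0,w_0))$ with $0<t_0<\tau$ lies on none of the graphs of $x(\cdot,z)$,
$z\in\mathcal K$. The union of these graphs is compact. Choose a bump function
$B\ge0$ in the strip, positive at that point and supported away from the union,
and take
$$V(t,x)=B(t,x)\big(x-x(t,w_0)\big)^2 .$$
Both $\mathcal O$ and $(w_j)$ are orbits of $P_s$, and $dP_s=dP$ on $\mathcal K$.
The unstable direction at $w_0$ consists of the vectors whose backward iterates
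tend to zero, so it does not depend on $s$. Neither does the stable direction at
$w_1$. By lemma \ref{L-var} with $N=1$,
$$\omega(d_{w_0}P_s\,\xi,\ d_{w_0}P\,\xi)=s\,d^2_{w_0}U_0(\xi,\xi)+O(s^2)\neq0$$
for small $s\ne0$. So the homoclinic orbit becomes transversal. \qed

\section{A spectral gap for the magnetic Jacobi operator}\label{s-gap}

Given $\delta>0$, we say that $f$ is {\it $\delta$-stable} if all closed orbits of
$\phi_t^{f+h}$ in $SM$ are hyperbolic, for every exact $h$ with
$\|h\|_{C^1}<3\delta$.

\begin{prop}\label{P-gap}
Let $f$ be $\delta$-stable, let $\gamma$ be a closed magnetic geodesic, and let
$k(t)=k_f(\dot\gamma(t))$. Then
\begin{equation}\label{eq-gap}
\|\ddot y+ky\|_{L^2(\R)}\ \geq\ \delta\,\|y\|_{L^2(\R)}
\qquad\text{for all } y\in H^2(\R).
\end{equation}
\end{prop}

We want to perturb along almost all of $\gamma$, so we need $Z(\gamma)$ to have
measure zero. Unlike for geodesics, this can fail. For related phenomena see
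\cite{AB,DP}.

\begin{example}
In the euclidean $(t,x)$-plane consider a smooth dumbbell curve $|x|=u(t)$, whose
two ends are circular and whose neck is collapsed: $u=0$ on $[-1,1]$. Run along
$x=u(t)$ to the right and back along $x=-u(t)$. The signed curvature is a smooth
function $f$ of $t$ alone. So this is a closed magnetic geodesic that covers a
segment twice. It can be placed in a flat torus.
\end{example}

A dimension count removes the difficulty. A similar count is made for general
hamiltonians in \cite{DP}.

\begin{lem}\label{L-gen}
For every $f$ there are arbitrarily $C^\infty$-small exact functions $h$ such that
$Z(\gamma)$ is countable for every closed magnetic geodesic $\gamma$ of $f+h$.
\end{lem}

\begin{proof}
For $v\in SM$, let $j_v(h)\in\R^4$ consist of the derivatives of orders $0,1,2,3$
of $t\mapsto h(\exp tv)$ at $t=0$. The linear map $j_v$ is onto, even on exact
functions, since the mean can be corrected away from the base point of $v$. By
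compactness of $SM$, there is a finite-dimensional space $E$ of exact functions on
which every $j_v$ is onto. Then
$\{(h,v)\in E\times SM\,;\,j_v(f+h)=0\}$ is a manifold of dimension $\dim E-1$,
so its projection to $E$ has measure zero. Take $h$ outside this projection.

Suppose that $(f+h)\circ\gamma$ has a non-isolated zero, say at $t=0$. It then
vanishes there to infinite order. By \eqref{eq-mag}, $\gamma$ has the same Taylor
series as the geodesic $\exp t\dot\gamma(0)$. So $j_{\dot\gamma(0)}(f+h)=0$, a
contradiction. Thus $(f+h)\circ\gamma$ has finitely many zeros. By lemma
\ref{L-arc}, $Z(\gamma)$ has finitely many accumulation points, and is therefore
countable.
\end{proof}

\subsection{Proof of proposition \ref{P-gap}}

By density we may assume that $y\in C^\infty_c(\R)$. For a fixed such $y$, the
inequality \eqref{eq-gap} is preserved under locally uniform limits of $k$. By
(H1) and lemma \ref{L-gen}, it therefore suffices to prove it for a closed
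magnetic geodesic $\gamma$ of a function $f_1$, with $k=k_{f_1}(\dot\gamma)$,
where $f_1-f$ is exact, $\|f_1-f\|_{C^1}<\delta$ and $Z(\gamma)$ is countable. Let
$T$ be the minimal period of $\gamma$.

Call a smooth function $\chi:\R/T\Z\to[0,1]$ {\it admissible} if it is supported
in the interior of a finite union of disjoint simple arcs. Since $Z(\gamma)$ is
closed and has measure zero, admissible functions approximate the constant $1$ in
$L^1$. We claim that for admissible $\chi$, $|s|\le\delta$ and $n\geq1$,
\begin{equation}\label{eq-noper}
\ddot y+(k+s\chi)y=0\quad\text{has no non-zero $nT$-periodic solution.}
\end{equation}
Fix $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)=0$, $\psi''(0)=1$ and
$|\psi''|\le1$. On disjoint strips of half-width $\epsilon$ around the arcs take
$V=s\chi(t)\epsilon^2\psi(x/\epsilon)$. By \eqref{eq-hV},
$$h_V=-s\chi(t)\,\epsilon\,\psi'(x/\epsilon)/G,\qquad\text{so}\qquad
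\|h_V\|_{C^1}\le|s|+O(\epsilon)<2\delta$$
for small $\epsilon$. Along $\gamma$ we have $h_V=0$ and
$dh_V(i\dot\gamma)=-s\chi$. So $\gamma$ is a closed magnetic geodesic of
$f_1+h_V$, with magnetic curvature $k+s\chi$. It is hyperbolic because $f$ is
$\delta$-stable, and \eqref{eq-noper} follows.

Fix $n$, and let $\mu_1(b)\le\mu_2(b)\le\cdots$ be the eigenvalues of
$-d^2/dt^2-b(t)$ on $\R/nT\Z$. By the min-max principle and the bound
$|\int by^2|\le C\|b\|_{L^1}\|y\|^2_{H^1}$, each $\mu_j$ is continuous in
$b\in L^1$. Suppose that $|\mu_j(k)|<\delta$ for some $j$. Then
$$\mu_j(k+\delta)=\mu_j(k)-\delta<0<\mu_j(k)+\delta=\mu_j(k-\delta).$$
Hence $\mu_j(k+\delta\chi)<0<\mu_j(k-\delta\chi)$ for some admissible $\chi$. So
$\mu_j(k+s\chi)=0$ for some $|s|<\delta$, contrary to \eqref{eq-noper}.

Therefore $|\mu_j(k)|\ge\delta$ for all $j$, which is the inequality
\eqref{eq-gap} on the circle $\R/nT\Z$. It remains to take $nT$ larger than the
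diameter of the support of $y$. \qed

\section{Energy levels with infinitely many closed orbits}\label{s-h}

Let $\Lambda\subset SM$ be the closure of the union of the closed orbits of
$\phi^f_t$. The following corresponds to \cite[theorem 5.1]{Mir07}.

\begin{thm}\label{T-hyp}
If $f$ is $\delta$-stable for some $\delta>0$, then $\Lambda$ is a hyperbolic set.
\end{thm}

\subsection{Proof of theorem \ref{T-hyp}}

We use the metric on $SM$ for which $X,e_1,e_2$ are orthonormal. All constants
below, including those implicit in $\asymp$, depend only on $g$, $f$ and $\delta$.
For every solution of $\ddot y+ky=0$ along any orbit, the vector
$\mathbf y=(y,\dot y)$ satisfies
\begin{equation}\label{eq-norm}
\int_t^{t+1}y^2\ \asymp\ \int_t^{t+1}|\mathbf y|^2\ \asymp\ |\mathbf y(t)|^2 .
\end{equation}
Indeed, these are positive definite quadratic forms in $\mathbf y(t)$ that depend
continuously on the point $\dot\gamma(t)$ of the compact manifold $SM$.

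Consider a closed orbit. It is hyperbolic, so it carries a solution $y\not\equiv0$
with $\mathbf y$ decaying exponentially at $+\infty$. We show that the decay is
uniform. Put $I(t)=\int_t^\infty y^2$. Fix a smooth function $\varphi$ equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let
$\varphi_t=\varphi(\cdot-t)$. Applying \eqref{eq-gap} to $\varphi_ty$ and using
\eqref{eq-norm}, we obtain
$$\delta^2I(t+1)\ \le\ \int_t^{t+1}(2\dot\varphi_t\dot y+\ddot\varphi_ty)^2
\ \le\ C\int_t^{t+1}y^2\ =\ C\,\big(I(t)-I(t+1)\big).$$
It follows that
$$I(t+1)\le\frac{C}{C+\delta^2}\,I(t)\qquad\text{and}\qquad
I(t)\asymp\int_t^{t+1}y^2\asymp|\mathbf y(t)|^2 .$$
So $\mathbf y$ decays at a uniform exponential rate from every initial time. In
particular $u(t)=-\int_t^\infty f(\gamma)y$ satisfies
$|u(t)|\le C|\mathbf y(t)|$. By \eqref{eq-jac}, $uX+ye_1+\dot ye_2$ is an orbit of
the linearized flow. Thus, for uniform constants $C,a>0$, at every periodic point
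there is a unit vector $\xi^s$ with
\begin{equation}\label{eq-s}
|d\phi_{t'}\xi^s|\le Ce^{-a(t'-t)}\,|d\phi_t\xi^s|
\qquad\text{for all real } t\le t'.
\end{equation}
The same argument at $-\infty$ gives a unit vector $\xi^u$ with
\begin{equation}\label{eq-u}
|d\phi_{t}\xi^u|\le Ce^{-a(t'-t)}\,|d\phi_{t'}\xi^u|
\qquad\text{for all real } t\le t'.
\end{equation}

These conditions are closed, so such vectors exist at every point of $\Lambda$. As
$t\to+\infty$, the norms of the images of $\xi^s$, $X$, $\xi^u$ tend to $0$, $1$,
$\infty$ respectively. Hence the three vectors form a basis, and $E^s=\R\xi^s$ is
exactly the set of vectors whose forward images tend to zero. In particular $E^s$
is uniquely determined and invariant. It is continuous because it is unique and
\eqref{eq-s} is closed. The same applies to $E^u=\R\xi^u$ in backward time. So
$E^s\oplus\R X\oplus E^u$ is a hyperbolic splitting over $\Lambda$. \qed

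\subsection{Proof of theorem \ref{T-h}}

If $f$ is not $\delta$-stable for any $\delta>0$, an arbitrarily $C^1$-small exact
perturbation creates a non-hyperbolic closed orbit, and theorem \ref{T-e}
completes the proof. Otherwise $\Lambda$ is hyperbolic by theorem \ref{T-hyp}. It
is compact and contains infinitely many closed orbits, so there are pairs of
distinct closed orbits passing arbitrarily close to each other. By (H3) and (H2),
the flow of $f$ itself has positive topological entropy. \qed

\end{document}
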